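\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W[1]}}
\DeclareMathOperator{\disp}{Disp}
\DeclareMathOperator{\dive}{Div}
\DeclareMathOperator{\poly}{poly}

\title{Lower Bounds for Search Diversification, Free Games\\ and Nash Equilibria from $\FPT \ne \Wone$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

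\begin{abstract}
We study problems for which quasipolynomial time gives better approximations than any known polynomial-time algorithm. The evidence that this gap is real has come from exponential lower bounds conjectured for 3SAT, or from the Planted Clique Hypothesis. We prove the following assuming only $\FPT \ne \Wone$.
\begin{enumerate}
\item The value of a free game has no polynomial-time approximation scheme (PTAS). In fact, in games of size $N$ one cannot tell value $1$ from value $(\log N)^{-C}$, for any constant $C$. This follows from a PCP theorem: every 2-CSP with alphabet size $n$ and $(\log n)^{1-\delta}$ constraints reduces in polynomial time to such a gap problem.
\item Max-Sum Dispersion under a partition matroid has no polynomial-time $(0.5+\eps)$-approximation, which is tight. Submodular Max-Sum Diversification under a cardinality constraint has no polynomial-time $0.595$-approximation. Hence the quasipolynomial-time $(1-1/e-\eps)$-approximation of~\cite{ACLM22} cannot be made to run in polynomial time.
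\item There is no PTAS for finding an approximate Nash equilibrium of a two-player game with near-optimal social welfare.
\end{enumerate}
\end{abstract}

\section{Introduction}

A search engine should return results that are relevant and that also differ from one another. Two standard ways of formalizing this are Max-Sum Dispersion and Max-Sum Diversification. For both, the best ratio known in polynomial time is $0.5$~\cite{HRT97,BJLY17}. Abboud, Cohen-Addad, Lee and Manurangsi~\cite{ACLM22} showed that $n^{O_\eps(\log n)}$ time gives the ratios $1-\eps$ and $1-1/e-\eps$, respectively. The same running time appears in other well-studied problems whose solutions can be approximated from a sample of logarithmic size. Examples are free games~\cite{AIM14} and Nash equilibria~\cite{LMM03}.

Is quasipolynomial time necessary? NP-hardness cannot settle this unless NP itself has quasipolynomial-time algorithms. The known lower bounds therefore take one of two routes. The first assumes that Planted Clique is hard on average~\cite{HK11,AAMMW11,MRS21}. The second applies \emph{birthday repetition} to 3SAT and assumes the Exponential Time Hypothesis (ETH) or Gap-ETH~\cite{AIM14,BKW15,BKRW17,Man17}. The lower bounds for Max-Sum Dispersion in~\cite{ACLM22} are of these two kinds.

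A refutation of ETH was announced in October 2026~\cite{Ope26}; see also~\cite{BDF26}. Nothing below depends on that announcement, but it makes the foundations of these lower bounds a pressing matter. Birthday repetition remains meaningful if 3SAT needs time $2^{n^c}$ for a large enough $c<1$. It would be preferable, however, to have an explanation that makes no quantitative guess about 3SAT.

This paper gives such an explanation. We assume $\FPT\ne\Wone$, which says that $k$-Clique has no algorithm running in time $f(k)\cdot n^{O(1)}$ for any computable $f$. This is the basic worst-case assumption of parameterized complexity. It is implied by ETH~\cite{CHKX06}, and it is not known to imply any lower bound of the form $2^{n^c}$ for 3SAT. To our knowledge, none of the results below was known under it.

\subsection{Free Games}

A \emph{free game} consists of question sets $X,Y$, answer sets $A,B$ and a predicate $V:X\times Y\times A\times B\to\{0,1\}$. Its size is $N=|X||Y||A||B|$. Alice receives $x\in X$ and Bob receives $y\in Y$, uniformly and \emph{independently}. The \emph{value} of the game is the maximum of $\Pr[V(x,y,a(x),b(y))=1]$ over strategies $a:X\to A$ and $b:Y\to B$. Aaronson, Impagliazzo and Moshkovitz~\cite{AIM14} showed how to approximate the value to within an additive $\eps$ in time $N^{O(\log N/\eps^2)}$, and proved that this is nearly optimal under ETH.

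Our main result turns an exact problem into a gap problem for free games. It starts from constraint satisfaction problems of arity two (2-CSPs) with few constraints and a large alphabet, of which $k$-Clique is an example.

\begin{theorem}\label{thm:free}
For all constants $\delta\in(0,1)$ and $C\ge1$, there is a deterministic polynomial-time reduction from 2-CSPs with alphabet size $n$ and at most $(\log n)^{1-\delta}$ constraints to free games, with the following guarantee. If the 2-CSP is satisfiable, the game has value $1$. Otherwise it has value at most $(\log N)^{-C}$, where $N$ is the size of the game.
\end{theorem}

\begin{corollary}\label{cor:free}
Assuming $\FPT\ne\Wone$, for every constant $C$, no polynomial-time algorithm distinguishes free games of value $1$ from free games of value at most $(\log N)^{-C}$.
\end{corollary}

The number of constraints in Theorem~\ref{thm:free} is nearly the largest one can expect. With $s=(\log n)^{1+\delta}$ constraints, the algorithm of~\cite{AIM14} would solve the 2-CSP in time $n^{s^{1-\Omega(1)}}$, far below the $n^{O(s)}$ of exhaustive search. Conversely, if 2-CSPs with $s=(\log n)^{1-\delta}$ constraints need time $n^{s^{1-o(1)}}$ for every $\delta$, then the theorem shows that free games need time $N^{(\log N)^{1-o(1)}}$.

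The difficulty is to keep the exponent of the reduction independent of the number of constraints. Birthday repetition does not achieve this, because each player must report the values of a growing number of variables. Known gap-creating reductions from $k$-Clique apply to problems such as Dominating Set and Clique~\cite{KLM19,Lin21}, and do not give a constant gap for 2-CSPs. Such a gap, with the number of variables as the parameter, is the content of the Parameterized Inapproximability Hypothesis (PIH)~\cite{LRSZ20}, which was proved under ETH in~\cite{GLRSW24}. We neither use nor prove PIH. The number of questions in our games grows with $n$, and this freedom is what we exploit.

\subsection{Max-Sum Dispersion}

Given an $n$-point metric space $(U,d)$, the dispersion of $S\subseteq U$ is
\[
\disp(S):=\sum_{\{u,v\}\subseteq S}d(u,v).
\]
In the matroid version of \emph{Max-Sum Dispersion} we maximize $\disp(S)$ over the independent sets of a matroid. Partition matroids model quotas on categories of results. Local search achieves the ratio $0.5-\eps$ in polynomial time for every matroid~\cite{AMT13,BJLY17}. We show that $0.5$ is the threshold.

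\begin{theorem}\label{thm:disp}
Assuming $\FPT\ne\Wone$, for every constant $C$, there is no polynomial-time $(0.5+(\log n)^{-C})$-approximation algorithm for Max-Sum Dispersion under a partition matroid. This holds even if all distances are $1$ or $2$ and one point is to be chosen from each part.
\end{theorem}

Our proof uses the partition. We do not obtain the same conclusion for the dispersion objective alone under a cardinality constraint.

\subsection{Max-Sum Diversification}

In \emph{submodular Max-Sum Diversification} we are also given a monotone submodular function $f$ and an integer $p$. We maximize $\dive(S):=\disp(S)+f(S)$ over sets of size $p$. Beating the ratio $1-1/e\approx0.632$ is NP-hard~\cite{Fei98}, and~\cite{ACLM22} approaches this ratio in quasipolynomial time. We show that polynomial time is strictly weaker. Here the only constraint is the cardinality.

\begin{theorem}\label{thm:div}
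Assuming $\FPT\ne\Wone$, there is no polynomial-time $0.595$-approximation algorithm for submodular Max-Sum Diversification, even if $f$ is a coverage function and all distances are $1$ or $2$.
\end{theorem}

Theorems~\ref{thm:disp} and~\ref{thm:div} are proved by polynomial-time reductions from the 2-CSPs of Theorem~\ref{thm:free}. Both problems therefore also inherit the conditional $n^{(\log n)^{1-o(1)}}$ lower bound described above.

\subsection{Nash Equilibria}

Consider a two-player game with $N$ pure strategies per player and payoffs in $[0,1]$. A pair of mixed strategies is an \emph{$\eps$-equilibrium} if neither player can gain more than $\eps$ by deviating. Its \emph{welfare} is the sum of the two expected payoffs. In time $N^{O(\log N/\eps^2)}$ one can find an $\eps$-equilibrium whose welfare is at least that of the best exact equilibrium minus $\eps$~\cite{LMM03}. A PTAS for this task was ruled out under the Planted Clique Hypothesis by Hazan and Krauthgamer~\cite{HK11}, and under ETH by Braverman, Ko and Weinstein~\cite{BKW15}.

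\begin{theorem}\label{thm:nash}
Assuming $\FPT\ne\Wone$, there is a constant $\eps>0$ for which no polynomial-time algorithm finds an $\eps$-equilibrium whose welfare is at least that of the best exact equilibrium minus $\eps$.
\end{theorem}

The reduction from free games to equilibria is exponential in the number of questions, and the games of Theorem~\ref{thm:free} have too many. We therefore give a second construction.

\begin{theorem}\label{thm:few}
There are a constant $\eta>0$ and a deterministic polynomial-time reduction from 2-CSPs with alphabet size $n$ and at most $\frac1{20}\log\log n$ constraints to free games, with the following guarantee. If the game has size $N$, each player has at most $\log N$ questions. The value is $1$ if the 2-CSP is satisfiable, and at most $1-\eta$ otherwise.
\end{theorem}

\section{Preliminaries}

Logarithms are in base two, and $[n]:=\{1,\dots,n\}$.

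\subsection{2-CSPs and $k$-Clique}

A \emph{2-CSP} has variables $1,\dots,k$, an alphabet $\Sigma$ of size $n$, and constraints $(i_e,j_e,\Phi_e)$ for $e\in[s]$, where $\Phi_e\subseteq\Sigma\times\Sigma$. It is \emph{satisfiable} if there are $\bz_1,\dots,\bz_k\in\Sigma$ with $(\bz_{i_e},\bz_{j_e})\in\Phi_e$ for all $e$. Adding unused symbols to $\Sigma$ does not affect satisfiability. We may thus assume throughout that $n$ exceeds any given constant. We write $L:=\lceil\log n\rceil$.

\begin{lemma}\label{lem:pad}
If satisfiability of 2-CSPs with at most $\frac1{20}\log\log n$ constraints can be decided in polynomial time, then $\FPT=\Wone$.
\end{lemma}

\begin{proof}
An instance of $k$-Clique on $n_0$ vertices is a 2-CSP with $\binom k2$ constraints, each of which is the edge relation. Enlarge its alphabet to size $n=\max\{n_0,2^{2^{20k^2}}\}$. The assumed algorithm then runs in time $\poly(n)\le f(k)\cdot n_0^{O(1)}$.
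\end{proof}

Corollary~\ref{cor:free} follows from Lemma~\ref{lem:pad} and Theorem~\ref{thm:free} with $\delta=1/2$.

\subsection{Bivariate Low-Degree Testing}

Theorem~\ref{thm:few} uses the theorem of Polishchuk and Spielman~\cite{PS94}. The version for rectangular grids is in~\cite{Spi95}; see also the treatment in~\cite{BCIKS20}.

\begin{theorem}[\cite{PS94,Spi95}]\label{thm:ps}
There is an absolute constant $c_0$ such that the following holds. Let $I,J$ be finite subsets of a field $\mathbb K$, and let $d_1\le|I|/100$ and $d_2\le|J|/100$. Let $\phi,\psi:I\times J\to\mathbb K$ be such that every $\phi(x,\cdot)$ is a polynomial of degree at most $d_2$ and every $\psi(\cdot,\xi)$ is a polynomial of degree at most $d_1$. Suppose that $\phi$ and $\psi$ differ on at most an $\eta$ fraction of $I\times J$. Then some polynomial of degree at most $d_1$ in $x$ and at most $d_2$ in $\xi$ agrees with both on all but a $c_0\eta$ fraction of $I\times J$.
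\end{theorem}

\subsection{Maximum Coverage}

Theorem~\ref{thm:div} uses Feige's hardness result for Maximum Coverage, in the form given by Feige, Lov\'asz and Tetali.\footnote{They write $(1-1/r)^j$ in place of $e^{-j/r}$. The difference is $O(\Lambda/r)$, and $r$ may be assumed to exceed any constant, since instances with bounded $r$ are easy.}

\begin{theorem}[\cite{Fei98,FLT04}]\label{thm:cover}
Let $\Lambda\ge1$ and $\eta>0$ be constants. Given a family $\cT$ of subsets of a universe $\Omega$ and an integer $r\le|\cT|$, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item (YES) Some $r$ sets of $\cT$ cover $\Omega$.
\item (NO) For every $j\le\Lambda r$, any $j$ sets of $\cT$ cover at most a $1-e^{-j/r}+\eta$ fraction of $\Omega$.
\end{itemize}
\end{theorem}

\section{Free Games}\label{sec:free}

In this section, we prove Theorem~\ref{thm:free}. A game of size $\poly(n)$ allows answers of $O(\log n)$ bits, so the players can display only a constant number of alphabet symbols. On the other hand, the predicate may spend $\poly(n)$ time on these bits.

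We use this time to evaluate low-degree extensions of the constraints. We pass a curve through the values of the variables, as in the aggregation of queries in~\cite{ALMSS98}. One evaluation at a random point of the curve then tests all constraints at once, provided that the players are committed to a certain univariate polynomial.

That polynomial is too long for one answer. However, together with the assignment it fits into a matrix whose rows and columns each have $O(\log n)$ bits. Alice reveals a few combinations of the rows and Bob reveals a random combination of the columns. This use of rows and columns is related to the protocol of Aaronson and Wigderson~\cite{AW09} and to distributed PCPs~\cite{ARW17}.

\subsection{Arithmetization}\label{sec:arith}

This subsection is shared by our two constructions. List every constraint in both orientations, and discard the variables that occur in no constraint. From now on $s$ denotes the resulting, doubled, number of constraints. Every variable is now $i_e$ for some $e$, so $k\le s$.

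Let $\F$ be a finite field, let $H\subseteq\F$ have size $h\ge2$, and let $m$ satisfy $h^m\ge n$. We identify $\Sigma$ with a subset of $H^m$. For each $e$, let $P_e:\F^m\times\F^m\to\F$ be the polynomial of individual degree less than $h$ that equals $0$ on $\Phi_e$ and $1$ on the rest of $H^m\times H^m$. By Lagrange interpolation, $P_e$ can be evaluated anywhere with $\poly(h^m)$ field operations. Let $M(z):=\prod_{c\in H}(z-c)$. We apply $M$ to vectors coordinatewise.

Choose distinct $\tau_1,\dots,\tau_s\in\F$, and polynomials $\lambda_1,\dots,\lambda_s$ of degree at most $\sigma$ such that $\lambda_e(\tau_{e'})$ is $1$ if $e=e'$ and $0$ otherwise. Put
\[
D(t):=\prod_{e\in[s]}(t-\tau_e),\qquad P^{t}:=\sum_{e\in[s]}\lambda_e(t)P_e.
\]
Arbitrary vectors $\bz_1,\dots,\bz_k\in\F^m$ define two curves
\begin{equation}\label{eq:curves}
\ba(t):=\sum_{e\in[s]}\lambda_e(t)\,\bz_{i_e},\qquad \bb(t):=\sum_{e\in[s]}\lambda_e(t)\,\bz_{j_e}.
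\end{equation}
We consider the following two identities in $t$, where $\bu$ is a polynomial with coefficients in $\F^m$ and $R$ is a polynomial with coefficients in $\F$:
\begin{align}
M(\ba(t))&=D(t)\,\bu(t),\label{eq:id1}\\
P^{t}(\ba(t),\bb(t))&=D(t)\,R(t).\label{eq:id2}
\end{align}
The left-hand sides have degree at most $h\sigma$ and $\sigma+2m(h-1)\sigma\le2mh\sigma$, respectively.

\begin{lemma}\label{lem:arith}
If the 2-CSP is satisfiable, then \eqref{eq:id1} and \eqref{eq:id2} hold for some $\bz_1,\dots,\bz_k,\bu,R$ with $\deg\bu<h\sigma$ and $\deg R<2mh\sigma$. Conversely, if they hold for any $\bz_1,\dots,\bz_k,\bu,R$, then the 2-CSP is satisfiable.
\end{lemma}

\begin{proof}
At $t=\tau_e$ the left-hand sides equal $M(\bz_{i_e})$ and $P_e(\bz_{i_e},\bz_{j_e})$. For a satisfying assignment all these values are zero, so both left-hand sides are divisible by $D$. Conversely, the identities force all these values to be zero. The first gives $\bz_i\in H^m$ for every variable $i$, and the second then gives $(\bz_{i_e},\bz_{j_e})\in\Phi_e$ for every $e$.
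\end{proof}

\subsection{Random Combinations of Words}

The next lemma will show that Bob's answers force Alice to use a single matrix. It is a ``mutual correlated agreement'' statement in the terminology of~\cite{ACFY25}, and its proof follows the three-point argument of~\cite{BGKS20}. We include the proof for completeness.

Let $T$ be a finite set and $\bS$ a vector space over $\F$. Let $\cC$ be a linear space of functions $T\to\bS$. A function $f:T\to\bS$ is \emph{explained on} $S\subseteq T$ if it agrees on $S$ with some member of $\cC$.

\begin{lemma}\label{lem:mca}
Let $\eps\in(0,1)$, and suppose that distinct members of $\cC$ agree on at most $\eps^3|T|/2$ points. Fix $f_1,\dots,f_m:T\to\bS$, and let $v\in\F^m$ be uniformly random. With probability at least $1-4m|T|/(\eps^3|\F|)$ the following holds. For every $S\subseteq T$ with $|S|\ge\eps|T|$, if $\sum_lv_lf_l$ is explained on $S$, then every $f_l$ is explained on $S$.
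\end{lemma}

\begin{proof}
We first consider two functions $f,f'$. Call $\xi\in\F$ \emph{bad for $(f,f')$} if there is a set $S_\xi$ of size at least $\eps|T|$ on which $f+\xi f'$ agrees with some $c_\xi\in\cC$, but on which $f'$ is not explained. Let $b$ be the number of bad elements. We claim that $b\le4|T|/\eps^3$.

Assume $b>0$, and pick bad elements $\xi_1,\xi_2,\xi_3$ uniformly and independently. By convexity,
\[
\E\,|S_{\xi_1}\cap S_{\xi_2}\cap S_{\xi_3}|=\sum_{t\in T}\Pr[t\in S_{\xi_1}]^3\ge\eps^3|T|.
\]
So with probability at least $\eps^3/2$ the intersection has more than $\eps^3|T|/2$ points. Call such a triple \emph{large}.

Fix $\xi_1\ne\xi_2$. Let $g':=(c_{\xi_1}-c_{\xi_2})/(\xi_1-\xi_2)$ and $g:=c_{\xi_1}-\xi_1g'$. Both lie in $\cC$, and on $S_{\xi_1}\cap S_{\xi_2}$ we have $f=g$ and $f'=g'$. If the triple is large, then $c_{\xi_3}$ and $g+\xi_3g'$ agree on more than $\eps^3|T|/2$ points, and hence are equal. Since $f'$ is not explained on $S_{\xi_3}$, there is $t\in S_{\xi_3}$ with $f'(t)\ne g'(t)$. At this point,
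\[
(f(t)-g(t))+\xi_3\,(f'(t)-g'(t))=0,
\]
so $t$ determines $\xi_3$. Thus at most $|T|$ values of $\xi_3$ give a large triple. Since $\Pr[\xi_1=\xi_2]=1/b$, we obtain $\eps^3/2\le(1+|T|)/b$, which proves the claim.

By the claim and a union bound, with the stated probability no $v_l$ is bad for the pair $(\sum_{j<l}v_jf_j,\ f_l)$. In that event, let $|S|\ge\eps|T|$. If $\sum_{j\le l}v_jf_j$ is explained on $S$, then so is $f_l$, and by linearity so is $\sum_{j<l}v_jf_j$. Apply this for $l=m,m-1,\dots,1$.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
We may assume that $C$ is an integer. We construct a game of size $\poly(n)$ whose value is at most $L^{-C}$ for unsatisfiable instances. Since $\log N=O(L)$, using $C+1$ in place of $C$ gives the theorem.

\paragraph{Parameters.} Let
\[
h:=\lceil L^{\delta/2}\rceil,\qquad m:=\lceil L/\log h\rceil,\qquad w:=2hs,\qquad \rho:=k+2w,\qquad \eps:=L^{-C}/2.
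\]
We have $s\le2L^{1-\delta}$, so $\rho=O(L^{1-\delta/2})$, while $m=\Theta(L/\log L)$. For large $n$ this gives
\[
\rho\le m\le L\qquad\text{and}\qquad 2mw\le L^2.
\]
Let $\F=\F_q$ for a prime $q$ between $1024L^{7C+3}$ and twice that number. Let $T\subseteq\F$ be any set of size $16L^{3C+2}$. With these choices,
\begin{equation}\label{eq:params}
\frac{\eps^3|T|}2=L^2,\qquad \frac{4m|T|}{\eps^3q}\le\eps,\qquad q^m=2^{O(L)}=\poly(n).
\end{equation}
In Section~\ref{sec:arith}, take the $\lambda_e$ to be the Lagrange polynomials, so that $\sigma=s-1$.

\paragraph{The proof matrix.} A \emph{proof} is any matrix $\Pi\in\F^{\rho\times m}$. We name its rows
\[
\bz_1,\dots,\bz_k,\quad\bu_0,\dots,\bu_{w-1},\quad\br_0,\dots,\br_{w-1}.
\]
It defines $\ba(t)$ and $\bb(t)$ through \eqref{eq:curves}, as well as
\[
\bu(t):=\sum_{j<w}t^j\bu_j,\qquad \br(t):=\sum_{j<w}t^{jm}\br_j,\qquad R(t):=\sum_{l\in[m]}\br(t)_l\,t^{l-1}.
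\]
Every $\bu$ of degree less than $w$ and every $R$ of degree less than $mw$ arise in this way.

Each of the vectors $\ba(t),\bb(t),\bu(t),\br(t)$ is a linear combination of the rows of $\Pi$. So together they are the rows of $K_t\Pi$, for an explicit matrix $K_t\in\F^{4\times\rho}$. The entries of $K_t$ are polynomials in $t$ of degree less than $L^2$.

Say that a matrix $W\in\F^{4\times m}$ with rows $\ba,\bb,\bu,\br$ is \emph{valid at $t$} if
\[
M(\ba)=D(t)\,\bu\qquad\text{and}\qquad P^t(\ba,\bb)=D(t)\sum_{l\in[m]}\br_l\,t^{l-1}.
\]
Thus $K_t\Pi$ is valid at $t$ exactly when \eqref{eq:id1} and \eqref{eq:id2} hold at the point $t$. Both sides of both identities have degree less than $s+mw\le L^2$. Lemma~\ref{lem:arith} therefore gives two facts.
\begin{enumerate}
\item[(i)] If the 2-CSP is satisfiable, there is a proof $\Pi$ such that $K_t\Pi$ is valid at every $t$.
\item[(ii)] If it is not, then for every proof $\Pi$, the matrix $K_t\Pi$ is valid at fewer than $L^2$ points $t$.
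\end{enumerate}

\paragraph{The game.}
\begin{enumerate}
\item Alice receives $t\in T$ and answers a matrix $W\in\F^{4\times m}$.
\item Bob receives $v\in\F^m$ and answers a vector $\zeta\in\F^\rho$.
\item They win if $W$ is valid at $t$ and $Wv=K_t\zeta$.
\end{enumerate}
By \eqref{eq:params} and $\rho\le m$, the game has size $\poly(n)$, and its predicate can be tabulated in time $\poly(n)$. If the 2-CSP is satisfiable, the players take $\Pi$ from (i) and answer $K_t\Pi$ and $\Pi v$. They always win.

\paragraph{Soundness.} Suppose that the 2-CSP is unsatisfiable, and fix strategies $t\mapsto W_t$ and $v\mapsto\zeta_v$. Let $\cC$ consist of the functions $t\mapsto K_t\zeta$ from $T$ to $\F^4$, for $\zeta\in\F^\rho$. Distinct members of $\cC$ agree on fewer than $L^2=\eps^3|T|/2$ points. Let $f_l(t)$ be the $l$-th column of $W_t$. By \eqref{eq:params}, the conclusion of Lemma~\ref{lem:mca} holds for all but an $\eps$ fraction of the vectors $v$.

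Fix a vector $v$ for which it holds. Let $S$ be the set of $t$ such that the players win on $(t,v)$. On $S$ we have $\sum_lv_lf_l(t)=K_t\zeta_v$, so this sum is explained on $S$.

Suppose that $|S|\ge\eps|T|$. Then for every $l$ there is $\pi_l\in\F^\rho$ with $f_l(t)=K_t\pi_l$ for all $t\in S$. Let $\Pi$ be the matrix with columns $\pi_1,\dots,\pi_m$. For every $t\in S$, the matrix $K_t\Pi$ equals $W_t$ and is therefore valid at $t$. As $\eps|T|>L^2$, this contradicts (ii).

Hence $|S|<\eps|T|$, and the players win with probability at most $2\eps=L^{-C}$.
\end{proof}

\section{Max-Sum Dispersion and Max-Sum Diversification}

In this section, we derive Theorems~\ref{thm:disp} and~\ref{thm:div}. Both reductions start from a 2-CSP as in Theorem~\ref{thm:free} and from the game $(X,Y,A,B,V)$ produced for it. By Lemma~\ref{lem:pad}, it suffices to show that an approximation algorithm would decide the 2-CSP in polynomial time. We write $\gamma:=(\log N)^{-C}$ and $g:=|X||Y|$. Note that $g\to\infty$ and $\gamma\to0$ as $n\to\infty$.

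\subsection{A Structural Lemma}

A \emph{tuple} is an element $(x,y,a,b)$ of $X\times Y\times A\times B$, and its \emph{group} is $(x,y)$. There are $g$ groups. Two tuples $(x,y,a,b)$ and $(x',y',a',b')$ are \emph{compatible} if their groups differ and
\[
V(x,y',a,b')=V(x',y,a',b)=1.
\]

\begin{lemma}\label{lem:compat}
If the game has value $1$, there are $g$ pairwise compatible tuples, one in each group. If it has value at most $\gamma$, then a multiset with at most $j$ tuples in each group contains at most $\gamma j^2g^2/2$ unordered compatible pairs.
\end{lemma}

\begin{proof}
For the first statement, take the tuples $(x,y,a(x),b(y))$ given by perfect strategies.

For the second, split the multiset into $j$ sets, each having at most one tuple per group. It suffices to show that for any two of these sets $S,S'$, possibly equal, at most $\gamma g^2$ pairs in $S\times S'$ are compatible.

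Fix $y\in Y$ and $x'\in X$. Let Alice answer $x$ with the third entry of the tuple of $S$ in group $(x,y)$. Let Bob answer $y'$ with the fourth entry of the tuple of $S'$ in group $(x',y')$. If the tuple is missing, the answer is arbitrary. Whenever the two tuples exist and are compatible, the players win on $(x,y')$. This happens for at most $\gamma g$ pairs $(x,y')$. Now sum over the $g$ choices of $(y,x')$.
\end{proof}

\subsection{Partition Matroids}

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
The points are the $N$ tuples, and the parts of the matroid are the groups. Two distinct points are at distance $2$ if they are compatible, and at distance $1$ otherwise. Any such function is a metric.

If the 2-CSP is satisfiable, the optimum is $g(g-1)$ by Lemma~\ref{lem:compat}. Otherwise it is at most $\binom g2+\gamma g^2/2$, which is less than $(0.5+\gamma)\,g(g-1)$. So a $(0.5+\gamma)$-approximation decides the 2-CSP.
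\end{proof}

\subsection{Cardinality Constraints}

Without the matroid, a solution could put all of its points into a few groups. We use the submodular function to penalize this.

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Satisfiability of the 2-CSP is in NP. So we can apply Theorem~\ref{thm:cover} to it with $\Lambda=8000$ and $\eta=1/8000$. In polynomial time we obtain $(\Omega,\cT,r)$, which is a YES instance if the 2-CSP is satisfiable and a NO instance otherwise. We construct the following instance.
\begin{itemize}
\item A point consists of a tuple and a set of $\cT$. Its group is the group of its tuple.
\item Two distinct points are at distance $2$ if their tuples are compatible, and at distance $1$ otherwise.
\item Let $p:=gr$.
\item For a group $G$, let $\mathrm{cov}_G(S)$ be the fraction of $\Omega$ covered by the sets of those points of $S$ that lie in $G$. Define the (weighted) coverage function
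\[
f(S):=4\binom p2\cdot\frac1g\sum_G\mathrm{cov}_G(S).
\]
\end{itemize}

In the YES case, combine each of the $g$ tuples from Lemma~\ref{lem:compat} with each of $r$ distinct sets that cover $\Omega$. At most a $1/g$ fraction of the pairs of these points lie in a common group, and all other pairs are at distance $2$. The optimum is therefore at least $(6-1/g)\binom p2$.

In the NO case, consider any set $S$ of $p$ points. Call a group \emph{heavy} if it contains more than $\Lambda r$ points of $S$, and \emph{light} otherwise. At most $g/\Lambda$ groups are heavy. Let $z\in[0,1]$ be the fraction of $S$ that lies in light groups.

A light group with $j$ points of $S$ has $\mathrm{cov}_G(S)\le1-e^{-j/r}+\eta$. The light groups contain $zgr$ points in total. By concavity of $1-e^{-x}$,
\begin{equation}\label{eq:fbound}
f(S)\le4\binom p2\left(1-e^{-z}+\eta+\frac1\Lambda\right).
\end{equation}
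By Lemma~\ref{lem:compat}, at most $\gamma\Lambda^2p^2/2$ pairs of points in light groups are at distance $2$. At most $(1-z^2)p^2/2$ pairs contain a point of a heavy group. Hence
\begin{equation}\label{eq:dbound}
\disp(S)\le\binom p2\left(2-z^2+o(1)\right).
\end{equation}
Adding \eqref{eq:fbound} and \eqref{eq:dbound} gives
\[
\dive(S)\le\binom p2\left(6.001-z^2-4e^{-z}+o(1)\right).
\]
The tangent of $e^{-z}$ at $0.85$ shows that $4e^{-z}\ge1.7096\,(1.85-z)$ on $[0,1]$. Therefore
\[
z^2+4e^{-z}\ge1.7096\cdot1.85-0.8548^2>2.432.
\]
So the optimum in the NO case is at most $(3.569+o(1))\binom p2$. Since $0.595\cdot6=3.57$, a $0.595$-approximation tells the two cases apart.
\end{proof}

\section{Nash Equilibria}

In this section, we prove Theorems~\ref{thm:few} and~\ref{thm:nash}. The obstacle is that identity \eqref{eq:id2} has degree larger than $\log n$, so it must be tested at more than $\log n$ points. In Section~\ref{sec:free}, each of these points was a separate question for Alice.

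We now let the point depend on both questions. To do so we choose the curves to be \emph{additive}, meaning that $\ba(t+t')=\ba(t)+\ba(t')$. Each player reports points on the curves, and the predicate adds the two reports. With about $(\log n)^{2/3}$ choices per player, we reach about $(\log n)^{4/3}$ points. Additive curves have degree exponential in $s$, which is affordable when $s$ is a small multiple of $\log\log n$. To read off $R$ at the sum, we use the decomposition of a univariate polynomial from Ben-Sasson and Sudan~\cite{BS08}.

\subsection{Free Games with Few Questions}

\paragraph{Parameters.} Let $Q$ be the power of two in $[L^{2/3},2L^{2/3})$, and let $\F:=\F_{Q^2}$. Fix $\theta\in\F\setminus\F_Q$. Every $t\in\F$ can be written uniquely as $t=\theta x+x'$ with $x,x'\in\F_Q$. Define
\[
\omega(t):=\frac{t^Q-t}{\theta^Q-\theta},\qquad\text{so that}\qquad\omega(\theta x+x')=x.
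\]

We have $s\le0.1\log L$, so we can choose $\tau_1,\dots,\tau_s\in\F$ linearly independent over $\F_2$. Let $\sigma:=2^{s-1}\le L^{0.1}$. A nonzero polynomial of the form $\sum_{j<s}c_jt^{2^j}$ is additive and has at most $\sigma$ roots. It cannot vanish at all the $\tau_e$, since it would then vanish on their span, which has $2^s$ elements. Evaluation at the $\tau_e$ is therefore a bijection from these polynomials to $\F^s$. So in Section~\ref{sec:arith} we may take every $\lambda_e$ to be of this form, which makes $\ba$ and $\bb$ additive.

Let $h:=\lceil L^{0.1}\rceil$, and let $\ell$ be the power of two in $[h\sigma,2h\sigma)$. Let $m$ be the least multiple of $\ell$ with $h^m\ge n$, and put $\Delta:=2mh\sigma$. Let $\Xi\subseteq\F$ have size $128\ell$. For large $n$ we have
\[
m=\Theta(L/\log L),\qquad |\F|^m=\poly(n),\qquad \ell=O(L^{0.2}),\qquad\Delta=O(L^{1.2}).
\]
Moreover $Q\le m$, and $\ell$ divides $Q$.

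\paragraph{Proofs and slices.} A \emph{proof} now consists of
\begin{itemize}
\item vectors $\bz_1,\dots,\bz_k\in\F^m$,
\item a polynomial $\bu$ of degree less than $h\sigma$ with coefficients in $\F^m$, and
\item a polynomial $\br$ of degree at most $\Delta/Q$ with coefficients in $\F^Q$.
\end{itemize}
It defines
\begin{equation}\label{eq:R}
R(t):=\sum_{l\in[Q]}\br(\omega(t))_l\,t^{l-1},
\end{equation}
a polynomial of degree less than $\Delta+Q$. Repeated division by $\omega$, which has degree $Q$, shows that every polynomial $R$ of degree less than $\Delta$ has this form. The \emph{view} of the proof at $x\in\F_Q$ is
\[
\bigl(\ba(x),\ \bb(x),\ \ba(\theta x),\ \bb(\theta x),\ \bu(x),\ \br(x)\bigr).
\]

Cut $\F^m$ and $\F^Q$ into $\ell$ blocks of equal length. This cuts a proof into $\ell$ \emph{slices}, each of which is an object of the same kind with shorter vectors. Any $\ell$ slices together form a proof. The view of a slice is a polynomial in $x$ with values in $\bS:=\F^{(5m+Q)/\ell}$.

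Let $\cC$ be the $\F$-linear space of all views of slices. The view of a proof at $x$ is then $c(x)=(c_1(x),\dots,c_\ell(x))\in\bS^\ell$ for some $c\in\cC^\ell$, and every $c\in\cC^\ell$ comes from a proof. The members of $\cC$ have degree at most $\max\{h\sigma,\Delta/Q\}\le Q/100$. Since $k\le s\le h\sigma\le\ell$, we also have
\[
\dim\cC\le\frac{(k+h\sigma)m+\Delta+Q}{\ell}=O(m).
\]
For $v$ in $\bS^\ell$ or $\cC^\ell$, and $\xi\in\Xi$, we write $v[\xi]:=\sum_{j\in[\ell]}\xi^{j-1}v_j$.

\begin{lemma}\label{lem:pin}
Let $f:\F_Q\times\Xi\to\bS^\ell$ and $g:\F_Q\times\Xi\to\cC$. Let $(x,\xi)$ and $(x',\xi')$ be independent and uniform in $\F_Q\times\Xi$. Suppose that
\[
\Pr\bigl[f(x,\xi)[\xi']\ne g(x',\xi')(x)\bigr]\le\eta,
\]
where $\eta$ is below a suitable absolute constant. Then there is $c\in\cC^\ell$ such that $f(x,\xi)=c(x)$ and $g(x',\xi')=c[\xi']$, except with probability $O(\eta)$.
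\end{lemma}

\begin{proof}
By averaging, there are $\xi_0$ and $x'_0$ such that the probability of disagreement is at most $2\eta$ given $x'=x'_0$, and also at most $2\eta$ given both $x'=x'_0$ and $\xi=\xi_0$. Identify $\bS$, as a vector space over $\F$, with an extension field of $\F$. Apply Theorem~\ref{thm:ps} to the two functions
\[
(x,\xi')\mapsto f(x,\xi_0)[\xi']\qquad\text{and}\qquad(x,\xi')\mapsto g(x'_0,\xi')(x).
\]
We obtain a polynomial $\Gamma(x,\xi')$, of degree at most $Q/100$ in $x$ and less than $\ell$ in $\xi'$, which agrees with both except with probability $O(\eta)$.

Except with probability $O(\eta)$, we then have $f(x,\xi)[\xi']=g(x'_0,\xi')(x)=\Gamma(x,\xi')$. Distinct polynomials of degree less than $\ell$ differ on most of $\Xi$. So for all but an $O(\eta)$ fraction of the pairs $(x,\xi)$, the polynomials $f(x,\xi)[\cdot]$ and $\Gamma(x,\cdot)$ are identical.

Similarly, $g(x',\xi')(x)=f(x,\xi)[\xi']=\Gamma(x,\xi')$ except with probability $O(\eta)$. Distinct polynomials of degree at most $Q/100$ differ on most of $\F_Q$. So $g(x',\xi')=\Gamma(\cdot,\xi')$ for all but an $O(\eta)$ fraction of the pairs $(x',\xi')$.

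In particular, $\Gamma(\cdot,\xi')\in\cC$ for at least $\ell$ values of $\xi'$. Write $\Gamma(x,\xi')=\sum_{j\in[\ell]}(\xi')^{j-1}c_j(x)$. By interpolation every $c_j$ lies in $\cC$, and $c=(c_1,\dots,c_\ell)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Alice receives $(x,\xi)\in\F_Q\times\Xi$ and answers $(f,g)\in\bS^\ell\times\cC$. Bob receives $(x',\xi')\in\F_Q\times\Xi$ and answers $(f',g')\in\bS^\ell\times\cC$. We read $f$ and $f'$ as claimed views at $x$ and $x'$. The players win if they pass three tests.
\begin{enumerate}
\item \emph{Consistency.} We have $f[\xi']=g'(x)$, $\ f'[\xi]=g(x')$ and $f[\xi]=g(x)$.
\item \emph{Identity \eqref{eq:id1} at $x$.} The values $\ba(x)$ and $\bu(x)$ claimed by Alice satisfy $M(\ba(x))=D(x)\bu(x)$.
\item \emph{Identity \eqref{eq:id2} at $t=\theta x+x'$.} Take $\ba(\theta x),\bb(\theta x),\br(x)$ from Alice and $\ba(x'),\bb(x')$ from Bob. They must satisfy
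\[
P^t\bigl(\ba(\theta x)+\ba(x'),\ \bb(\theta x)+\bb(x')\bigr)=D(t)\sum_{l\in[Q]}\br(x)_l\,t^{l-1}.
\]
\end{enumerate}
The answer sets have size $|\F|^{O(m)}=\poly(n)$, so the game can be constructed in polynomial time. Its size $N$ is at least $n$. Each player has $128\ell Q=O(L^{0.87})\le\log N$ questions.

Suppose that $f$ and $f'$ are the true views of one proof. By additivity, by \eqref{eq:R}, and because $\omega(t)=x$, the third test then checks exactly that \eqref{eq:id2} holds at $t$.

If the 2-CSP is satisfiable, Lemma~\ref{lem:arith} gives a proof for which both identities hold. Let $c\in\cC^\ell$ be its view. The answers $(c(x),c[\xi])$ and $(c(x'),c[\xi'])$ always win.

Conversely, suppose that some strategies win with probability at least $1-\eta$, for a sufficiently small constant $\eta$. Apply Lemma~\ref{lem:pin} to the first and to the second consistency condition. We obtain $c,c'\in\cC^\ell$ such that, except with probability $O(\eta)$,
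\[
f=c(x),\qquad f'=c'(x'),\qquad g=c'[\xi].
\]
The third consistency condition now gives $c(x)[\xi]=c'(x)[\xi]$ for all but an $O(\eta)$ fraction of $\F_Q\times\Xi$. A nonzero polynomial with these degrees vanishes on at most a $1/50$ fraction of this grid. Hence $c=c'$.

So, except with probability $O(\eta)$, both $f$ and $f'$ are true views of a single proof. For this proof, \eqref{eq:id1} holds at more than half of the points of $\F_Q$. As $t$ is uniform in $\F$, also \eqref{eq:id2} holds at more than half of the points of $\F$. The two identities have degrees at most $s+h\sigma<Q/2$ and $s+\Delta+Q<Q^2/2$, respectively. They therefore hold as polynomial identities, and the 2-CSP is satisfiable by Lemma~\ref{lem:arith}.
\end{proof}

\subsection{From Free Games to Equilibria}

The last step follows Braverman, Ko and Weinstein~\cite{BKW15}. It uses Alth\"ofer's zero-sum game~\cite{Alt94} to make each player spread out evenly over the questions.

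\begin{proof}[Proof of Theorem~\ref{thm:nash}]
Take the free game $(X,Y,A,B,V)$ and the constant $\eta<1$ from Theorem~\ref{thm:few}. Both $|X|$ and $|Y|$ are even and at most $\log N$. We define a two-player game of size $\poly(N)$.

The row player chooses either an \emph{answer} $(x,a)\in X\times A$ or a \emph{guess} $J\subseteq Y$ of size $|Y|/2$. The column player chooses either an answer $(y,b)\in Y\times B$ or a guess $I\subseteq X$ of size $|X|/2$. The payoffs are as follows.
\begin{itemize}
\item If both answer, both receive $V(x,y,a,b)$.
\item If exactly one guesses, and the guess contains the question of the other player, the guesser receives $2$ and the other player receives $-2$.
\item In all other cases both receive $0$.
\end{itemize}

If the free game has value $1$, let each player choose a uniform question and answer it according to a perfect strategy. Both receive $1$, and no deviation earns more. This is an exact equilibrium of welfare $2$.

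Let $\eps:=\eta/10$, and suppose that some $\eps$-equilibrium has welfare at least $2-2\eps$. The welfare is twice the probability that both players answer and $V=1$. This probability is thus at least $1-\eps$. It follows that each player answers with probability at least $1-\eps$ and has expected payoff at most $1+\eps$.

Let $\mu$ be the distribution of the row player's question, conditioned on answering. Let $\beta$ be its total variation distance from the uniform distribution. We claim that the $|X|/2$ most likely questions have total mass at least $1/2+\beta/2$. Indeed, the positive values of $\mu(x)-1/|X|$ sum to $\beta$, and the nonpositive values sum to $-\beta$. If at least half of the values are positive, the largest half sum to at least $\beta/2$. Otherwise the smallest half sum to at most $-\beta/2$. In both cases the claim follows.

By guessing these questions, the column player would earn at least $(1-\eps)(1+\beta)$. This is at most $1+2\eps$, so $\beta\le4\eps$. The same bound holds for the column player's question.

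The conditional distributions of the answers given the questions are randomized strategies for the free game. Under uniform questions they win with probability at least $1-\eps-8\eps>1-\eta$. So the 2-CSP is satisfiable.

Thus, if the 2-CSP is unsatisfiable, every $\eps$-equilibrium has welfare below $2-2\eps$. Rescaling the payoffs from $[-2,2]$ to $[0,1]$ divides all differences by $4$. An algorithm as in the theorem, run with $\eps/4$, would therefore decide the 2-CSP in polynomial time. By Lemma~\ref{lem:pad}, this gives $\FPT=\Wone$.
\end{proof}

\section{Conclusion}

We have shown that $\FPT\ne\Wone$ suffices to separate polynomial from quasipolynomial time for approximating free games, Max-Sum Diversification and the best Nash equilibrium. It also fixes the threshold of Max-Sum Dispersion under matroid constraints at $0.5$.

The main case left open is Max-Sum Dispersion under a cardinality constraint, together with the closely related additive approximation of Densest $k$-Subgraph. There, nothing in our construction prevents a solution from concentrating on a few questions. A tight lower bound for that case would also improve the constant in Theorem~\ref{thm:div} to $0.5+\eps$. It would also be interesting to allow $(\log n)^{\Omega(1)}$ constraints in Theorem~\ref{thm:few}, which would give a quantitative lower bound for equilibria comparable to the one for free games.

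\end{document}
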